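# Symmetry breaking for knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every periodic type of symmetry, we construct hyperbolic knots of that type whose ropelength minimizers have no Euclidean symmetry at all. If N is the crossing number of one of these knots, its ropelength is O(N log⁵N), but every symmetric position has ropelength at least a constant times N^{5/4}. Every rotationally symmetric diagram has at least a constant times N^{3/2} crossings. The lower bounds come from an expander graph recorded in a twisted cup product on the knot complement.

## 1. Introduction

Boyle, Rouse and Williams [BRW] classify the finite group actions on knots in S³ into types, and determine which types can be displayed in a diagram. Their classification says which symmetric positions a knot can have. It leaves open how efficient those positions are. We show that they can be very inefficient, and that the optimal shape of a symmetric knot can lose every symmetry.

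**Definition 1.1.** A *position* of a knot K is a curve in ℝ³ that represents K. It is *symmetric* if some isometry of ℝ³ other than the identity carries it to itself. Its *ropelength* is its length divided by its reach. The least ropelength of a position is Rop(K), and a position attaining it is *tight*.

Every knot has a tight position [CKS]. A knot has a symmetry of type Per–(a) and order p when it has a position that is invariant under a rotation of order p, and has linking number ±a modulo p with the axis. Our first theorem applies to all of these types.

**Theorem 1.2.** *Let p ≥ 2 and let a be a unit modulo p. There are constants C, ε > 0 and, for every sufficiently large even n, a hyperbolic knot K_n with a symmetry of order p and type Per–(a), such that*

$$\operatorname{Rop}(K_n)\le Cn^2(\log n)^5,$$

*while every symmetric position of K_n has ropelength at least εn^{5/2}. In particular, for large n, no tight position of K_n is symmetric.*

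The lower bound covers all isometries of ℝ³, whether or not they are related to the given period. The second theorem is the corresponding statement for the crossing number c(K).

**Theorem 1.3.** *The same knots satisfy n² ≤ c(K_n) ≤ Cn². Every diagram of K_n that is invariant under a nontrivial rotation of the plane has at least εn³ crossings.*

So the number of crossings needed to display a period as a rotation of the plane is not bounded by any constant multiple of the crossing number.

The knot K_n is a long, thin tower with about n² floors, together with about n cables joining distant floors. Seen from the side, it has O(n²) crossings. In any rotationally symmetric position, almost every floor must wrap around the axis. The cables are arranged in an expander, so many of them must pass many floors. Sections 3 and 4 express this in terms of a knot invariant. The lower bounds are proved in Section 5, and the knots are constructed in Section 6.

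We do not prove that our exponents are optimal, and our examples are all of periodic type.

**Question 1.4.** Does every knot K of period p have a p-fold symmetric diagram with O(c(K)^{3/2}) crossings?

### 1.1. Relation to prior work

Ashton, Cantarella, Piatek and Rawdon [ACPR] observed numerically that tightening a knot usually destroys its symmetry. Cantarella, Ellis, Fu and Mastin [CEFM] proved that a symmetric knot has a symmetric ropelength-critical position, and that no position of a (p,q)-torus knot displays both periods p and q. Their computations suggest that the tight (2,5)-torus knot displays neither period. We know of no earlier proof that a periodic knot can have only asymmetric tight positions.

A period p ≥ 3 of a prime alternating knot is visible in a minimal diagram [CQ]. This fails in general for a simple reason: the (3,4)-torus knot has period 3 and crossing number 8. The content of Theorem 1.3 is the superlinear gap. Symmetric crossing numbers for strong inversions have been studied by Lamm [Lam] and Lisca [Lis].

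Several of our tools come from elsewhere. Puppe [Pup] uses cubic forms to restrict group actions, Sullivan [Sul] realizes triple cup products on 3-manifolds, and Nosaka [Nos] studies twisted triple products for knots. Lemma 4.2 is a version of the observation of Flores, Kahrobaei and Koberda [FKK] that cup products detect the expansion of a graph. Our slicing arguments are in the tradition of [GG] and [Par]. Knots whose diagrams are hard to separate were found by other methods in [dMPSS].

### 1.2. Other results

The lower bounds do not use hyperbolicity, or any knowledge of the symmetry group. Theorems 5.4 and 5.5 apply to every knot with the appropriate cup products.

## 2. Notation and other preliminaries

Knots are tame and oriented, and X_K = S³ ∖ K. We write S³ = ℝ³ ∪ {∞}, with coordinates (x,y,z), and r denotes distance from the z-axis. *Vertical* means parallel to that axis.

**Notation 2.1.** We fix a prime q ≡ 1 (mod 3), write 𝔽 = 𝔽_q, and fix a primitive cube root of unity ω ∈ 𝔽. The letter t stands for ω or ω⁻¹.

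**Notation 2.2.** Given K, a *ball* is a tame closed 3-ball B ⊂ S³ whose boundary is transverse to K. We write B^c for the closure of its complement, and ‖B‖ for the number of points of K ∩ ∂B.

We use the following facts about a closed curve K of reach at least 1; see [Fed] and [CKS].

- **(R1)** The curve is C^{1,1}. A point at distance less than 1 from K has a unique nearest point on K. If it lies in the open unit normal disc at a point of K, then that is its nearest point.
- **(R2)** The unit normal discs over a subset of K of length ℓ fill a volume πℓ.

We also use two further theorems.

**Theorem 2.3** (Diao, Ernst, Por and Ziegler [DEPZ]). *There is a constant C₀ such that every nontrivial knot satisfies Rop(K) ≤ C₀ c(K)(log c(K))⁵.*

A diagram is *prime* if no circle meeting it transversely in two points has crossings on both sides.

**Theorem 2.4** (Menasco [Men]). *A nontrivial link with a connected, prime, alternating diagram is hyperbolic unless it is a (2,k)-torus link.*

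## 3. The cup-product form of a knot

Let 𝔽_t be the local system on X_K on which a loop γ acts by t^{lk(γ,K)}, and put

$$H_t(K)=H^1(X_K;\mathbb F_t).$$

Since t ≠ 1, the boundary torus of the knot exterior has no cohomology with these coefficients. So H_t(K) is also the first cohomology of the exterior relative to its boundary. Since t³ = 1, the cup product of three classes can be evaluated on the fundamental class. This gives an alternating trilinear form T_t on H_t(K).

Suppose a homeomorphism of (S³,K) acts on H₁(X_K) by ±1. It induces an isomorphism H_t(K) → H_{t^{±1}}(K), defined up to a scalar, that matches the forms up to a nonzero factor.

### 3.1. Classes supported in a ball

For a ball B, let A_t(B) ⊂ H_t(K) consist of the classes that restrict to zero on B^c ∖ K. By excision, this is the image of H¹(B∖K, ∂B∖K; 𝔽_t). If B ⊂ B′, then A_t(B) ⊂ A_t(B′).

**Lemma 3.1.**

1. *T_t(u,v,w) = 0 whenever u ∈ A_t(B) and v ∈ A_t(B^c).*
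2. *If K ∩ B is empty or an unknotted arc, then A_t(B) = 0.*
3. *Let B₁,…,B_s be balls with disjoint interiors that cover S³. Suppose the union Z of their boundaries is a finite 2-complex, whose 1-skeleton is connected, misses K and has first Betti number b. Then A_t(B₁)+⋯+A_t(B_s) has codimension at most b + |K ∩ Z|. In particular, A_t(B)+A_t(B^c) has codimension at most ‖B‖.*

*Proof.* In (1), the product u ∪ v lifts to the cohomology of the pair (X_K,X_K), which is zero. In (2), the group H¹(B∖K, ∂B∖K; 𝔽_t) is zero.

For (3), excision splits H¹(X_K, Z∖K; 𝔽_t) into one summand for each ball. The sum in question is therefore the kernel of restriction to Z∖K. The group π₁(Z∖K) is generated by b + |K ∩ Z| elements, and a 1-cocycle is determined by its values on generators. For two complementary balls, take the 1-skeleton to be a point. ∎

### 3.2. Calculation from a Seifert surface

Let Σ be a connected Seifert surface for K, and trivialize 𝔽_t over S³∖Σ. Cutting along Σ gives an exact sequence

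$$H^0(S^3\smallsetminus\Sigma;\mathbb F)\xrightarrow{1-t}H^0(\Sigma;\mathbb F)\to H_t(K)\to H^1(S^3\smallsetminus\Sigma;\mathbb F)\to H^1(\Sigma;\mathbb F).\tag{3.1}$$

The first map is onto. By Alexander duality, each class on S³∖Σ has the form lk(·,ξ) for a unique ξ ∈ H₁(Σ;𝔽). With the sides of Σ suitably labelled, we obtain

$$H_t(K)=\{\xi\in H_1(\Sigma;\mathbb F): \operatorname{lk}(\gamma^+,\xi)=t\operatorname{lk}(\gamma^-,\xi)\text{ for all curves }\gamma\subset\Sigma\}.\tag{3.2}$$

In particular, a loop ℓ ⊂ S³∖Σ determines a linear form ξ ↦ lk(ℓ,ξ) on H_t(K), which we also call ℓ.

### 3.3. The effect of surgery

**Lemma 3.2.** *Suppose X_{K′} is obtained from X_K by replacing a disjoint union W of handlebodies by a disjoint union W′ of handlebodies. Suppose that linking numbers with K and K′ agree modulo 3 outside W, and that H¹(W;𝔽_t) and H¹(W′;𝔽_t) have the same image in H¹(∂W;𝔽_t).*

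*Then H_t(K) and H_t(K′) restrict isomorphically to the same subspace of H¹(X_K∖W;𝔽_t). Under this identification, T_t changes by the triple cup product on the closed manifold W′ ∪ −W.*

*Proof.* Restriction from a handlebody to its boundary is bijective on H⁰ and injective on H¹. Hence restriction to X_K∖W is injective for both knots. By the Mayer–Vietoris sequence, every class on X_K or X_{K′} extends uniquely to the space X_K ∪_{∂W} W′. In that space, the fundamental cycles of the two knot exteriors differ by that of W′ ∪ −W. ∎

One such replacement is surgery on a Y-graph, which is a framed tripod with a loop, called a *leaf*, at each end. We need two standard facts about it [Mat, Hab, GGP, AL].

First, the surgery replaces a genus-3 neighbourhood W of the graph by a handlebody W′ in which the same subgroup of H₁(∂W) becomes trivial. The union W′ ∪ −W is a 3-torus, and the leaves form a basis of its first homology.

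Second, suppose the leaves are 0-framed meridians of bands of a surface, bounding disjoint discs that otherwise miss the graph. Then the surgery returns S³. Its effect is to extend the three bands along the tripod and clasp them in a Borromean pattern near the central vertex.

**Proposition 3.3.**

1. *If 3q divides M, then M full twists along an unknotted circle disjoint from K do not change (H_t,T_t).*
2. *Surgery on disjoint Y-graphs in S³∖Σ of the kind just described does not change H_t. A graph with leaves ℓ₁, ℓ₂, ℓ₃ adds ±ℓ₁∧ℓ₂∧ℓ₃ to T_t.*

*Proof.* In (1), a solid torus with meridian μ and longitude λ is replaced by one with meridian μ ± Mλ. Since 3 divides M, linking numbers modulo 3 are unchanged.

If λ acts nontrivially on 𝔽_t, then both solid tori and their common boundary are acyclic. Otherwise, both images in H¹(∂W;𝔽) consist of the classes vanishing on μ, because q divides M. So Lemma 3.2 applies. The manifold W′ ∪ −W has cyclic fundamental group, so its H¹ has dimension at most 1 and its triple product vanishes.

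Part (2) follows from Lemma 3.2 and the cohomology ring of the 3-torus. ∎

## 4. Forms associated to graphs

For every sufficiently large even n, there is a simple cubic graph on n vertices in which every set of s ≤ n/2 vertices has at least s/6 edges leaving it [Bol]. Subdivide its 3n/2 edges into paths of the distinct lengths n+1, n+2, …, 5n/2. Call the result G_n, and call these paths its *branches*.

The graph G_n has ν ≥ n² vertices and at most 4n² edges. Every vertex has degree 2 or 3, and there are no cycles of length at most 4. An automorphism must preserve each branch, so it is the identity.

**Definition 4.1.** A *G_n-form* on an 𝔽-vector space H is a form

$$T=\sum_{e=uv}c_e\,z_e\wedge x_u\wedge x_v,\qquad c_e\in\mathbb F^\times,$$

where the x_u and z_e, indexed by the vertices and edges of G_n, form a basis of the dual space H*.

The next two lemmas say that such a form remembers the graph.

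**Lemma 4.2.** *Let T be a G_n-form. Suppose that T(A,A′,H) = 0 and that A+A′ has codimension at most k. For all but at most 5k edges uv, the map (x_u,x_v): H → 𝔽² is onto on one of A and A′, and zero on the other.*

*Proof.* Call uv *degenerate* if x_u and x_v are linearly dependent on A+A′. Pairwise disjoint degenerate edges give independent linear forms vanishing on A+A′, so there are at most k of them. Each edge meets at most four others. Hence at most 5k edges are degenerate.

Let uv be any other edge. The images of A and A′ span 𝔽². Evaluating T on a ∈ A, a′ ∈ A′ and the basis vector dual to z_{uv} gives

$$x_u(a)x_v(a')-x_v(a)x_u(a')=0.$$

If both images were nonzero, they would therefore lie in one line. So one image is zero and the other is 𝔽². ∎

**Lemma 4.3.** *An automorphism g of H that preserves a G_n-form up to a nonzero factor preserves each x_u up to a nonzero factor.*

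*Proof.* We determine the vectors h for which the 2-form T(h,·,·) has rank at most 2.

Suppose x_u(h) ≠ 0, and let uv and uv′ be two edges. The basis vectors dual to z_{uv} and z_{uv′} span an isotropic plane for T(h,·,·). Contracting with them gives nonzero multiples of the independent forms

$$x_u(h)x_v-x_v(h)x_u\qquad\text{and}\qquad x_u(h)x_{v'}-x_{v'}(h)x_u.$$

So the rank is at least 4.

Suppose instead that every x_u(h) is zero, so that T(h,·,·) = Σ c_e z_e(h) x_u∧x_v. If z_e(h) is nonzero on two disjoint edges, the Pfaffian on their four endpoints is nonzero, since G_n has no 4-cycle. Otherwise the edges with z_e(h) ≠ 0 have a common vertex, since G_n has no triangle, and the rank is at most 2.

The set we seek is therefore the union of the subspaces E_u, where E_u is spanned by the vectors dual to the z_e with e incident to u. These are exactly the maximal subspaces in that union. Indeed, if two linear forms are nonzero on a subspace, then they are both nonzero on some vector of it.

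Thus g permutes the E_u. Distinct vertices u and v are adjacent exactly when E_u ∩ E_v ≠ 0, so this permutation is an automorphism of G_n. It is therefore trivial. Finally, up to a scalar, x_u is the only linear form that divides T(h,·,·) for every h ∈ E_u. ∎

**Lemma 4.4.** *If at most k edges leave a set S of vertices of G_n, then S or its complement has at most 30nk elements.*

*Proof.* After passing to the complement if necessary, S contains s ≤ n/2 vertices of degree 3. At least s/6 branches join these to vertices outside S, so s ≤ 6k. At most 3s/2 ≤ 9k branches lie in S, and at most k others meet S. Each branch has at most 3n vertices. ∎

## 5. Restrictions on symmetric positions

**Definition 5.1.** A knot K *realizes* G_n if T_ω is a G_n-form and T_{ω⁻¹} = 0.

Throughout this section, K realizes G_n, and n is larger than an absolute constant. For a ball B, let S(B) be the set of vertices u such that x_u is nonzero on A_ω(B). Informally, these are the vertices that B sees. If B ⊂ B′, then S(B) ⊂ S(B′).

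**Proposition 5.2.**

1. *Every homeomorphism σ of (S³,K) acts trivially on H₁(X_K), and S(σB) = S(B) for every ball B.*
2. *One of S(B) and S(B^c) has at most 160n‖B‖ elements.*
3. *If some such σ carries B into B^c, then |S(B)| ≤ 10‖B‖.*
4. *In the setting of Lemma 3.1(3), we have ν ≤ b + |K ∩ Z| + Σ_i |S(B_i)|.*

*Proof.* The action on H₁(X_K) cannot be −1, since T_ω ≠ 0 and T_{ω⁻¹} = 0. So σ acts on H_ω(K), and Lemma 4.3 gives (1).

Put k = ‖B‖. By Lemmas 3.1 and 4.2, all but 5k edges have both ends in S(B)∖S(B^c), or both ends in S(B^c)∖S(B). Hence at most 5k edges leave S(B), and

$$|S(B)\cap S(B^c)|\le 10k.$$

By Lemma 4.4, either |S(B)| ≤ 150nk or |S(B^c)| ≤ 150nk + 10k. This gives (2). In (3), we have S(B) = S(σB) ⊂ S(B^c), and the displayed inequality applies.

For (4), if u lies in no S(B_i), then x_u vanishes on the sum of the A_ω(B_i). The x_u are independent, so Lemma 3.1(3) bounds the number of such vertices. ∎

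A nontrivial rotation that preserves K and whose axis meets K is a strong inversion, and acts by −1 on H₁(X_K). By (1), the axis of a rotation preserving K therefore misses K.

Call a ball *thin* if ‖B‖ ≤ n/1000. Call a thin ball *small* if |S(B)| ≤ ν/4, and *large* otherwise. By (2), a large ball satisfies |S(B^c)| ≤ ν/4. A ball disjoint from K is small, and a ball containing K is large.

### 5.1. Walls between invariant balls

Suppose K is invariant under a rotation σ of order d ≥ 2 about the z-axis. A *cylinder* is a ball Δ × I, where Δ ⊂ ℝ² is a σ-invariant disc and I is a compact interval.

Let B = Δ × I lie in the interior of B′ = Δ′ × I′. Let γ be an arc in Δ′ from the origin to ∂Δ′ that meets ∂Δ once, and whose translates meet only at the origin. The part of γ × ℝ in the shell between ∂B and ∂B′ is a disc. We call it a *wall* if it is transverse to K and its boundary misses K.

**Proposition 5.3.** *If B is small and B′ is large, then every wall between them meets K in at least n²/200 points.*

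*Proof.* Suppose a wall meets K in w points, and put k = n/1000. The translates of the wall cut the shell into d wedges. Keep two or three translates, chosen to cut the shell into balls V_i that each consist of at most d/2 consecutive wedges. A power of σ carries each V_i into V_i^c. Moreover Σ‖V_i‖ ≤ 6w+2k.

Apply Proposition 5.2(4) to B, (B′)^c and the V_i. The 1-skeleton has four vertices on the axis and at most eight edges, so b ≤ 5. Together with Proposition 5.2(3), this gives

$$\nu\le 5+(3w+2k)+\frac\nu4+\frac\nu4+10(6w+2k).$$

Hence 63w ≥ n²/2 − 22k − 5, which proves the claim for large n. ∎

### 5.2. Symmetric diagrams

**Theorem 5.4.** *A diagram of K that is invariant under a nontrivial rotation of the plane has at least 10⁻⁶n³ crossings.*

*Proof.* Let the diagram have N crossings and let the rotation σ have order d. Place K invariantly in ℝ² × [−1,1] over the diagram. The quotient of the diagram is a closed curve D in the plane ℝ²/⟨σ⟩. It has N/d double points and misses the origin.

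Define the *depth* of a face of D to be its distance, in the dual graph, from the face containing the origin. The faces have a checkerboard colouring, so depths differ by exactly 1 across each edge. Let ℓ be the depth of the unbounded face.

For 0 ≤ j < ℓ, let R_j be the closure of the union of the faces of depth at most j. Choose strictly nested thin regular neighbourhoods of the R_j, and let C_j be their outer boundary circles. Add a small circle C₋₁ about the origin and a circle C_ℓ enclosing D.

The circle C_j can meet D only near a double point in R_j, on an edge that is not in R_j. If the least depth at a double point is i, then the four depths there are, in cyclic order,

$$(i,\ i+1,\ i,\ i+1)\qquad\text{or}\qquad(i,\ i+1,\ i+2,\ i+1).$$

So this double point contributes only when j = i, and contributes at most two intersections. The circles C_j therefore lift to the sides of nested cylinders B_j, with ends outside ℝ² × [−1,1], such that

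$$\sum_j\|B_j\|\le 2N.\tag{5.1}$$

The cylinder B₋₁ is small and B_ℓ is large. So there are indices i < j such that B_i is small, B_j is large, and no cylinder strictly between them is thin.

The circle C_j passes through a face of depth at most j+1. From there, follow an embedded path to the origin through faces of decreasing depth. It reaches C_i after crossing D at most j−i times. A subarc spans the annulus between C_j and C_i. Extend this subarc inside C_i to the origin and lift it. The result defines a wall that meets K at most j−i times.

By Proposition 5.3, j−i ≥ n²/200. Now (5.1) gives

$$2N\ge\frac{n}{1000}\Big(\frac{n^2}{200}-1\Big).\qquad∎$$

### 5.3. Symmetric ropelength

**Theorem 5.5.** *Every symmetric position of K has ropelength at least 10⁻⁶n^{5/2}.*

*Proof.* We may assume that K has reach 1 and length Λ. Its isometry group is a nontrivial compact Lie group, so it contains an element σ of prime order. This is a rotation, a reflection in a point, or a reflection in a plane. Since K is a C¹ curve, almost every plane or half-plane considered below is transverse to it.

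*Rotations.* Take the axis to be the z-axis. It misses K. In fact r ≥ 1 on K: otherwise, by (R1), some point of the axis would have a unique nearest point on K, which σ would fix.

Suppose K lies in {r < R, 0 < z < R}. For 0 ≤ s ≤ R, put

$$B_s=\{r\le R+s,\ -1-s\le z\le s\}.$$

Then ‖B_s‖ is the number of points of K at height s, and ∫‖B_s‖ ds ≤ Λ. So the set of s for which B_s is not thin has measure at most 1000Λ/n.

The cylinder B₀ is small, B_R is large, and every small cylinder precedes every large one. We can therefore choose s < s′ such that B_s is small, B_{s′} is large, and

$$h:=s'-s\le 1000\Lambda/n+1.$$

Let K′ be the part of K between heights s and s′. By Proposition 5.3, almost every half-plane bounded by the axis meets K′ in at least n²/200 points. Integrate over the angle θ, and write dℓ for arclength. This gives

$$\frac{2\pi n^2}{200}\le\int_{K'}|d\theta|\le\int_{K'}\frac{d\ell}{r}.$$

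For i ≥ 0, (R2) shows that the part of K′ with 2^i ≤ r < 2^{i+1} has length at most

$$(2^{i+1}+1)^2(h+2)\le 9\cdot4^i(h+2).$$

It contributes at most 9·2^i(h+2) to the last integral. Sum over 2^i ≤ √n, and use 1/r ≤ 1/√n on the rest of K′. We obtain

$$\frac{2\pi n^2}{200}\le 18\sqrt n\,(h+2)+\frac{\Lambda}{\sqrt n}\le\frac{18001\,\Lambda}{\sqrt n}+54\sqrt n.$$

This proves the bound for large n.

*Reflections in a point.* Take the point to be the origin. By (R1), distance from the origin has at most one critical point on the part of K in the open unit ball. Choose a round ball B about the origin, with radius in [1/2,1). Then K ∩ B is empty or an unknotted arc, so S(B) is empty.

A plane through the origin cuts B^c into two balls that σ exchanges. Suppose it meets K∖B in w points. Parts (3) and (4) of Proposition 5.2 give

$$n^2\le 1+(w+2)+10(2w+2),$$

so w ≥ n²/25. By Crofton's formula, the radial projection of K∖B to the unit sphere has length at least πn²/25.

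By (R2), the length of K within distance R of the origin is at most (4/3)(R+1)³. A dyadic sum as before gives

$$\frac{\pi n^2}{25}\le\int_{K\smallsetminus B}\frac{d\ell}{\operatorname{dist}(\cdot,0)}\le 120n+\frac{\Lambda}{\sqrt n}.$$

Again the bound follows.

*Reflections in a plane.* The knot is not planar, so it meets the mirror transversely in two points. Parts (3) and (4) of Proposition 5.2, applied to the two sides of the mirror, give ν ≤ 42. This case does not occur. ∎

## 6. Examples

We now construct periodic hyperbolic knots that realize G_n and have O(n²) crossings. Fix p ≥ 3 and an integer a prime to p. In this section, *bounded* means bounded independently of n.

Let ρ be the rotation through 2π/p about the z-axis. We use a piecewise-linear model π: ℝ³ → ℝ³ of the quotient map. Divide the plane into 4p equal cones, map them linearly and in order onto the four quadrants, and leave z unchanged. We choose these maps so that πρ = π. Write L for the axis together with ∞, and use bars for objects in the quotient.

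**Definition 6.1.** A sequence of polygons, indexed by n, is *controlled* if:

- the coordinate y is bounded on them;
- each unit cube of the integer lattice meets boundedly many of their edges;
- their non-vertical edges meet O(n²) such cubes.

**Lemma 6.2.** *If K̄ is controlled and misses L̄, and K = π⁻¹(K̄) is a knot, then c(K) = O(n²).*

*Proof.* The polygon K has the second and third properties of Definition 6.1. It lies within bounded distance of the 2p half-planes that form π⁻¹({y=0}).

Project K in a generic direction near a fixed direction transverse to all these half-planes. The lines of projection through any one unit cube then meet boundedly many edges of K. Vertical edges have parallel images, so every crossing involves a non-vertical edge. Each of the O(n²) cubes that meet such edges accounts for boundedly many crossings. ∎

### 6.1. A tower with zero cup product

Choose a polygon K̄_* in {z<0} that has linking number a with L̄. Choose a connected Seifert surface Σ̄_* ⊂ {z<0} for it, transverse to L̄. Their preimages are a knot K_* and a connected Seifert surface Σ_*.

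The integer |Δ_{K_*}(e^{2πi/3})|² is nonzero, since Δ_{K_*}(1) = ±1. Choose the prime q of Notation 2.1 to divide neither this integer nor p. Then H_t(K_*) = 0 for both values of t. Choose a positive integer s such that

$$(\omega-1)sp=\omega\quad\text{in }\mathbb F.\tag{6.1}$$

**Construction 6.3.** Let m be the total number of vertices and edges of G_n, so that m = O(n²). For 1 ≤ j ≤ m, let

$$\bar U_j=[-1,1]^2\times[j-\tfrac14,\,j+\tfrac14],\qquad U_j=\pi^{-1}(\bar U_j).$$

Extend Σ̄_* by a narrow strip running up the line x = −2, y = 0. From this strip, send a tab into each Ū_j, missing L̄ and crossing ∂Ū_j in one arc.

Inside Ū_j, attach to the tab a standard pair of bands with core curves α and β, adding genus one. Start with these bands in a small ball that misses L̄, with

$$\operatorname{lk}(\alpha^+,\alpha)=\operatorname{lk}(\beta^+,\beta)=\operatorname{lk}(\alpha^+,\beta)=0,\qquad\operatorname{lk}(\beta^+,\alpha)=-1.$$

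For each residue i modulo p, push s fingers of the α-band i times around L̄ and clasp them positively through the β-band. Keep these fingers inside Ū_j, and use translates of one picture for all j.

Call the resulting surface Σ̄, its boundary K̄⁰, and their preimages Σ and K⁰.

Let α_{j,i} and β_{j,i}, for i modulo p, be the lifts of the core curves in U_j.

**Lemma 6.4.** *In the description (3.2), the classes Σ_i β_{j,i}, for 1 ≤ j ≤ m, form a basis of H_ω(K⁰). The classes Σ_i α_{j,i} form a basis of H_{ω⁻¹}(K⁰). Both forms T_t vanish, and ρ acts on H_ω(K⁰) by a scalar.*

*Proof.* The Seifert form of Σ is the direct sum of that of Σ_* and one block for each j. The first summand contributes nothing, by the choice of q.

Drop the index j. In one block, the α–α and β–β entries vanish, and

$$\operatorname{lk}(\alpha_i^+,\beta_{i'})=s,\qquad\operatorname{lk}(\beta_{i'}^+,\alpha_i)=s-\delta_{ii'}.$$

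For ξ = Σ(f_iα_i + g_iβ_i), put f = Σf_i and g = Σg_i. The equations (3.2) become

$$f_i=(1-t)sf,\qquad t\,g_i=(t-1)sg.$$

So all the f_i are equal, and they can be nonzero exactly when (1−t)sp = 1. All the g_i are equal, and they can be nonzero exactly when (t−1)sp = t. By (6.1), and since ω ≠ −1, the first condition holds only for t = ω⁻¹ and the second only for t = ω. This gives the two bases, and ρ fixes their elements.

The class belonging to the j-th block vanishes on U_j^c∖Σ, because loops outside the ball U_j do not link curves inside it. The surface Σ ∩ U_j^c is connected. The analogue of (3.1) for U_j^c therefore shows that the class vanishes on U_j^c∖K⁰. That is, it lies in A_t(U_j). The balls U_j are disjoint, so Lemma 3.1(1) gives T_t = 0. ∎

### 6.2. Inserting the graph

Number the vertices and edges of G_n from 1 to m. Take the vertices of degree 3 first. Then, for each branch in turn, take its edges and interior vertices in their natural order. Each vertex or edge now has its own box Ū_j.

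Call an edge *long* if it meets a vertex of degree 3, and *short* otherwise. There are 3n long edges. A short edge and its two endpoints have consecutive numbers.

**Construction 6.5.** In each Ū_j, choose three parallel small meridians of the β-band. Join them by disjoint arcs to the points (2,1,j−1/8), (2,1,j) and (2,1,j+1/8), which we call *terminals*. The arcs should miss Σ̄, L̄ and the interiors of the meridian discs. Again use translates of one picture for all j.

Assign to each edge e an integer b_e. Along each branch, give the short edges the values 3 and 4 alternately. Give the long edges distinct values between 5 and 3n+4.

For e = uv, take one unused terminal from each of the boxes of u, v and e. From each of the three, run parallel to the x-axis until x = b_e, and then parallel to the y-axis until y = −1. Join the three endpoints by a vertical segment. This defines a Y-graph, which we frame with bounded twisting and with 0-framed leaves.

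These Y-graphs are disjoint, because the terminals have distinct heights, and two short edges with the same b_e occupy disjoint ranges of heights. Let K̄¹ be the result of surgery on all of them, and let K¹ be its preimage.

**Lemma 6.6.** *The knot K¹ realizes G_n, the rotation ρ acts on H_ω(K¹) by a scalar, and K̄¹ can be taken to be controlled.*

*Proof.* The graphs and the discs of their leaves miss L̄. So the surgeries leave the axis unchanged, and each graph lifts to p disjoint Y-graphs in S³∖Σ.

Let x_u and z_e be the coordinates for the basis of H_ω(K⁰) in Lemma 6.4. By Proposition 3.3(2), each lift of the graph for e = uv adds ±z_e∧x_u∧x_v to T_ω. The p signs agree, since ρ preserves orientation and fixes the basis. Hence

$$T_\omega=\sum_{e=uv}\pm p\;z_e\wedge x_u\wedge x_v,$$

which is a G_n-form. The leaves do not link the curves α_{j,i}, so T_{ω⁻¹} remains zero. The identification in Lemma 3.2 commutes with ρ, so ρ still acts by a scalar.

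The tower has bounded complexity in each unit of height. The surgeries add boundedly many strands parallel to each segment of each Y-graph. The horizontal segments have total length O(m) for the short edges, and O(n) for each of the 3n long edges. Each unit cube meets boundedly many segments. So K̄¹ is controlled. ∎

### 6.3. Hyperbolic examples

**Proposition 6.7.** *There is a controlled polygon K̄_n, with linking number a modulo p with L̄, whose preimage K_n is a hyperbolic knot realizing G_n.*

*Proof.* Project K̄¹ ∪ L̄ to the xz-plane, after a small perturbation that keeps vertical edges vertical. The circle L̄ has no self-crossings. The diagram is connected, because the linking number is a ≠ 0.

At each crossing, the two strands are joined by a segment parallel to the y-axis. These *crossing segments* have bounded length, and each unit cube meets boundedly many of them. There are O(n²) in all, since every crossing involves a non-vertical edge.

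*Step 1: making the diagram prime.* Suppose a circle meets the diagram in two points and has crossings on both sides. The two points lie on one component. That component is not L̄, since otherwise all crossings would lie on one side. So the circle cuts off an arc of the knot in a ball V̄ that misses L̄.

Replace this arc by an unknotted one that follows an embedded path in its projection. We can build the new arc from pieces of the old one and crossing segments.

To see the effect upstairs, write K for the current knot, V₁,…,V_p for the lifts of V̄, and Q for the closure of their complement. Each twice-punctured sphere ∂V_i∖K has no cohomology with coefficients in 𝔽_t. Hence

$$H_t(K)=H^1(Q\smallsetminus K;\mathbb F_t)\oplus A_t(V_1)\oplus\dots\oplus A_t(V_p).$$

The form T_t is the sum of the cup-product forms of the pieces. The replacement deletes the last p summands and preserves the first.

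For t = ω, the rotation ρ permutes the last p summands cyclically and also acts by a scalar. So those summands are zero. The new knot therefore still realizes G_n, with ρ acting by a scalar. The number of crossings has decreased, so repeating this step produces a prime diagram.

*Step 2: making the diagram alternating.* Choose an alternating diagram with the same projection, and put M = 3pq. At each crossing where the two diagrams disagree, insert M full twists of the opposite handedness to that crossing. This replaces it by a row of 2M−1 crossings that fit the alternating pattern.

The result is alternating and connected. It is still prime, since in the checkerboard graph we have only subdivided edges or added parallel ones. At crossings involving L̄, we twist the knot around L̄ and keep L̄ fixed. Call the resulting knot K̄_n. Its linking number with L̄ is still a modulo p.

At a self-crossing of the knot, the twisting lifts to M full twists along each of p unknotted circles. At a crossing with L̄, it lifts to M/p = 3q full twists along one unknotted circle. By Proposition 3.3(1), the preimage K_n realizes G_n.

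The two steps add boundedly many edges near each crossing segment, and none elsewhere. So K̄_n is controlled.

*Step 3: hyperbolicity.* If a knot group has two generators, then dim H_ω ≤ 1. So K_n is neither trivial nor a torus knot. It follows that K̄_n ∪ L̄ is not a (2,k)-torus link. By Theorem 2.4 it is hyperbolic. The complement of K_n ∪ L is a finite cover of its complement, so it is hyperbolic too.

Suppose K_n is a satellite. Its exterior then has a nonempty family of JSJ tori, which we may take to be ρ-invariant [MS]. Let 𝒯 be one of them.

If 𝒯 missed L, it would be incompressible in the hyperbolic complement of K_n ∪ L, and hence peripheral there. It would then be inessential in the exterior of K_n. So 𝒯 meets L.

It follows that ρ preserves 𝒯 and acts on it with order p and with a fixed point. Its action on H₁(𝒯) is therefore an element of order p in SL₂(ℤ). But ρ preserves the side of 𝒯 that does not contain K_n, so it preserves the line in H₁(𝒯) that becomes trivial on that side. An element of finite order in SL₂(ℤ) that preserves a rational line is ±1. This contradicts p ≥ 3.

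By Thurston's theorem, K_n is hyperbolic. ∎

### 6.4. Proofs of the main theorems

*Proof of Theorems 1.2 and 1.3.* For p ≥ 3, take the knots K_n of Proposition 6.7. Their linking number with the axis is a modulo p, so their symmetry has type Per–(a) [BRW]. For p = 2, take the knots constructed for p = 4 and restrict the action to ρ².

Lemma 6.2 gives c(K_n) ≤ Cn². The Wirtinger presentation gives c(K_n) ≥ dim H_ω(K_n) ≥ n². Theorem 2.3 then gives Rop(K_n) ≤ Cn²(log n)⁵, after increasing C. Since K_n realizes G_n, Theorems 5.4 and 5.5 give the two lower bounds, with ε = 10⁻⁶. ∎
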